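\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thrm}{Main Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\avsum}{\sideset{}{^*}\sum}

\begin{document}

\title{Heights of Fuchsian lattices and pseudomodular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

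\begin{abstract}
We prove a Northcott theorem for lattices in $PSL_2(\R)$ with algebraic traces. The height of such a lattice is the growth rate of the Weil height of its elements along a typical geodesic, that is, a normalized sum of Lyapunov exponents over all places. We show that a lattice of coarea $A$ has height at least $c/\log(2+A)$, which is sharp. We also show that only finitely many lattices of bounded coarea have a bounded product of the height and the degree of the invariant trace field. This extends the finiteness theorems for arithmetic and semi-arithmetic groups, with no integrality assumption. One consequence is that the method of Long and Reid yields only finitely many pseudomodular groups of bounded coarea. The proofs use an affine isometric action of the lattice on a Hilbert space.
\end{abstract}

\maketitle
{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

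A lattice $\Gamma\subset PSL_2(\R)$ is {\em algebraic} if all its traces are algebraic numbers. Its {\em invariant trace field} $k=\Q(\tr^2\gamma:\gamma\in\Gamma)$ is then a number field. The best understood examples are the arithmetic lattices. By a theorem of Takeuchi~\cite{T1}, these are the algebraic lattices whose squared traces are algebraic integers and remain bounded under every non-identity embedding of $k$. Borel~\cite{Bo} and Takeuchi~\cite{T2} proved that there are finitely many arithmetic lattices of bounded coarea. (Lattices are always counted up to conjugacy.)

Some other algebraic lattices behave much like arithmetic ones. Consider the group generated by
$$
z\mapsto\frac{14z+5}{7z+7}\qquad\text{and}\qquad z\mapsto\frac{5z+5}{7z+16}.
$$
It uniformizes a once punctured torus, and it is not arithmetic, since the second generator has squared trace $49/5$. Long and Reid~\cite{LR} showed that its set of cusps is nevertheless $\Q\cup\{\infty\}$. Non-arithmetic lattices with this property are called {\em pseudomodular}. The proof covers the real line by {\em killer intervals}, on each of which some element of the group decreases denominators. Long and Reid asked which punctured torus groups are pseudomodular, and whether pseudomodular groups form finitely many commensurability classes. Fithian~\cite{Fi} found congruence obstructions for punctured tori. Lou, Tan and Vo~\cite{LTV} used killer intervals to construct infinitely many classes, with growing coarea.

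Algebraic lattices are dense in every Teichm\"uller space. For closed surfaces, this remains true~\cite{CD} for the {\em semi-arithmetic} lattices of~\cite{SW}, which have integral traces and totally real $k$. A finiteness theorem therefore needs a measure of arithmetic complexity, preferably one that does not depend on a marking. Belolipetsky, Cosac, D\'oria and Teixeira Paula~\cite{BCDT} introduced the {\em stretch} of a semi-arithmetic group, a Lipschitz constant comparing the group with its Galois conjugates. They proved finiteness when the coarea, the stretch and the number of unbounded conjugates are all bounded.

The stretch controls every element of the group. The invariant studied here sees only typical elements, and it is defined for all algebraic lattices. Conjugate $\Gamma$ so that its matrices have algebraic entries, fix a point $o\in\HH^2$, and follow a geodesic ray. Let $\gamma_to$ be the point of the orbit $\Gamma o$ nearest to the position at time $t$, and let $h$ be the absolute logarithmic Weil height. Put
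$$
\hat h(\Gamma)=\lim_{t\to\infty}\frac{2h(\gamma_t)}t,\qquad m(\Gamma)=[k:\Q]\,\hat h(\Gamma).
$$
The limit exists and has the same value for almost all rays. We call $\hat h(\Gamma)$ the {\em height} of $\Gamma$. The number $m(\Gamma)$ plays the role of the logarithmic Mahler measure: it is the sum of the Lyapunov exponents of all complex and $p$-adic conjugates of $\Gamma$. Exponents at a single place were studied by Deroin and Dujardin~\cite{DD} and by Dujardin and Favre~\cite{DF}. The counterpart for rational maps is the critical height, whose finiteness properties were conjectured by Silverman and proved by Ingram~\cite{I}. For Fuchsian groups the corresponding question is the following.\\

{\em Are there only finitely many algebraic lattices with bounded coarea and bounded $m(\Gamma)$?}\\

The difficulty is that a Lyapunov exponent is an infimum of averages over long geodesics. An upper bound for it allows arbitrary cancellation, and says nothing directly about any given element. We show that the answer is positive.

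\begin{thrm}[Theorems~\ref{gap},~\ref{northcott}, Proposition~\ref{arith}]
There is an absolute constant $c>0$ such that every algebraic lattice $\Gamma$ of coarea $A$ satisfies
$$
\hat h(\Gamma)\ge\frac{c}{\log(2+A)}.
$$
For all $A$ and $B$, only finitely many algebraic lattices have coarea at most $A$ and $m(\Gamma)\le B$. Moreover, $m(\Gamma)\ge1$, with equality exactly for arithmetic lattices.
\end{thrm}

The case $B=1$ is the theorem of Borel and Takeuchi, and the finiteness theorem of~\cite{BCDT} is also a special case (Remark~\ref{stretch}). The logarithm cannot be improved (Example~\ref{towers}), and in the finiteness statement $m$ cannot be replaced by $\hat h$ (Example~\ref{hecke}).

A group with a cover by killer intervals has $m(\Gamma)\le2$. This gives the first application.

\begin{cor*}[Corollary~\ref{killer-finite}]
Only finitely many lattices of bounded coarea admit a killer cover. In particular, the method of Long and Reid applies to only finitely many once punctured tori.
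\end{cor*}

A lattice in $PGL_2^+(\Q)$ with a cusp defines a continued fraction expansion, and so a sequence of remainders for every fraction (Definition~\ref{remainder}). Finiteness persists if we only ask that the remainders grow polynomially, and only for some of the fractions.

\begin{cor*}[Corollary~\ref{density-finite}]
Fix $A$ and $B$. Only finitely many such lattices of coarea at most $A$ have the following property: for a set of fractions $p/q$ of positive upper density, all remainders have size at most $q^B$.
\end{cor*}

The proof of the Main Theorem uses an affine isometric action of $\Gamma$ on a Hilbert space, in which the squared displacement of the origin is essentially the Weil height. The origin may be moved very far by short elements. However, an orthogonal projection produces other points, whose displacement is bounded in terms of $\hat h(\Gamma)$. In the opposite direction, the product formula and Breuillard's height gap theorem~\cite{Br1} show that a non-elementary subgroup with large traces moves every point far.

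\medskip

We do {\em not} prove that all pseudomodular groups of bounded coarea are finite in number. That would require a fraction whose expansion never terminates, whereas we control the expansion of $p/q$ only for a time proportional to $\log q$ (Remark~\ref{open}).

\medskip

Section~\ref{prelim} collects the background and defines the height. Section~\ref{almost} constructs points with small displacement. Section~\ref{finite} bounds the displacement from below and proves the Main Theorem. Section~\ref{pseudo} treats pseudomodular groups.

\section{Lattices, heights and Lyapunov exponents}
\label{prelim}

General references for this section are~\cite{Be,MR} for Fuchsian groups and~\cite{BG} for heights.

\subsection{Lattices and thick points}

Let $\Gamma$ be a lattice and $X=\Gamma\backslash\HH^2$. Cusps and cone points are allowed. Area is denoted by $|\cdot|$; recall that $|X|\ge\pi/21$. A subgroup of $\Gamma$ is {\em elementary} if it is cyclic or infinite dihedral. Every other subgroup contains a free group of rank two. Two hyperbolic elements of $\Gamma$ with a common fixed point have the same axis.

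The {\em standard generator} of a non-trivial elementary subgroup $E$ is the rotation through the least positive angle if $E$ is finite, a generator if $E$ is infinite cyclic, and a generator of the subgroup of translations if $E$ is dihedral.

In the upper halfplane, put
$$
s(z,w)=\sinh\frac{d(z,w)}2=\frac{|z-w|}{2\sqrt{\Imm z\,\Imm w}}.
$$
If $g$ is a translation of length $\ell$, a rotation through $\theta$, or the map $z\mapsto z+\tau$, then $s(z,gz)$ equals, respectively,
\begin{equation}
\label{displ}
\sinh(\ell/2)\cosh r,\qquad |\sin(\theta/2)|\sinh r,\qquad |\tau|/(2\Imm z),
\end{equation}
where $r$ is the distance from $z$ to the axis or to the centre.

We write $B(z,R)$ for the disc of radius $R$ about $z$, and
$$
S_r(z)=\{\gamma\in\Gamma: d(z,\gamma z)\le r\}.
$$
A point $z$ is {\em $\delta$-thick} if $d(z,\gamma z)\ge\delta$ for all $\gamma\ne1$.

\begin{lemma}
\label{thick}
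There is an absolute constant $\varepsilon>0$ with the following properties.
\begin{itemize}
\item[(a)] The $\varepsilon$-thick points occupy at least $19/20$ of the area of $X$.
\item[(b)] Every primitive hyperbolic element of translation length less than $\varepsilon$ lies in $S_{2\varepsilon}(z)$ for some $\varepsilon$-thick point $z$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Margulis lemma, if $\varepsilon$ is small, then every set $S_{2\varepsilon}(z)$ generates an elementary group. In particular, primitive closed geodesics shorter than $\varepsilon$ do not cross. By the Gauss--Bonnet formula, the number of such geodesics, cusps and cone points is $O(|X|)$. If $g$ is the standard generator of one of the corresponding cyclic groups, then~\eqref{displ} shows that $\{z:d(z,gz)<\varepsilon\}/\langle g\rangle$ has area at most $4\sinh(\varepsilon/2)$. This gives (a) for small $\varepsilon$.

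For (b), let $g$ be the given element and choose $z$ with $d(z,gz)=2\varepsilon$. Then $z$ is at distance greater than $\varepsilon/2$ from the axis of $g$. A non-trivial element of $S_{2\varepsilon}(z)$ is a power of $g$ or a half-turn about a point of this axis. In both cases it moves $z$ by at least $\varepsilon$.
\end{proof}

We fix this $\varepsilon$, and say {\em thick} for $\varepsilon$-thick.

\subsection{Places and heights}

Let $\Gamma$ be algebraic. After conjugation, $\Gamma\subset PSL_2(K)$ for a real number field $K\supset k$. Any two such models are conjugate by a matrix with algebraic entries.

By a {\em place} $v$ we mean an embedding of $K$ into $\C$ or into one of the fields $\C_p$, with the induced absolute value $|\cdot|_v$. We use the abbreviation $\sum^*_v=\frac1{[K:\Q]}\sum_v$. Thus, for $\alpha\in K^\times$,
\begin{equation}
\label{weil}
h(\alpha)=\avsum_v\log\max(1,|\alpha|_v)=\frac12\avsum_v\bigl|\log|\alpha|_v\bigr|,
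\end{equation}
where the second equality is the product formula. By Northcott's theorem, there are finitely many algebraic numbers of bounded degree and height. The height of a matrix is the height of the corresponding point of $\mathbb P^3$.

For an invertible matrix $g$ with entries $a,b,c,d$, define
$$
\psi_v(g)=\log\frac{|a|_v^2+|b|_v^2+|c|_v^2+|d|_v^2}{2\,|\det g|_v}
\quad\text{or}\quad
\psi_v(g)=\log\frac{\max(|a|_v,|b|_v,|c|_v,|d|_v)^2}{|\det g|_v},
$$
for archimedean and non-archimedean $v$ respectively. These non-negative functions do not change under scaling of $g$, and
\begin{equation}
\label{subadd}
\psi_v(g^{-1})=\psi_v(g),\qquad \psi_v(gg')\le\psi_v(g)+\psi_v(g')+\log2.
\end{equation}
Since $\Gamma$ is finitely generated, all but finitely many $\psi_v$ vanish on $\Gamma$. The sum $\psi=\sum_v^*\psi_v$ does not depend on $K$, and $|\psi-2h|\le\log2$ by the product formula.

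We will use the height gap theorem in its form for eigenvalues.

\begin{theorem}[Breuillard~\cite{Br1,Br2}]
\label{breuillard}
There are absolute constants $N\ge2$ and $h_0>0$ with the following property. If $\sigma,\tau\in SL_2(\overline\Q)$ generate a group which is not virtually solvable, then some word of length at most $N$ in $\sigma^{\pm1},\tau^{\pm1}$ has an eigenvalue of height at least $h_0$.
\end{theorem}

\subsection{Actions on Hilbert spaces}

The next lemma is the Haagerup property of trees and real hyperbolic spaces; see~\cite{FH} and~\cite[Chapter~2]{BHV}.

\begin{lemma}
For every place $v$, the group $\Gamma$ acts by affine isometries on a separable real Hilbert space $\cH_v$ so that $\|\gamma\cdot0\|^2=\psi_v(\gamma)$.
\end{lemma}

\begin{proof}
It suffices to know that $\psi_v$ is conditionally of negative type. For non-archimedean $v$, it is a positive multiple of the displacement of a vertex of the Bruhat--Tits tree, and the metric of a tree is of negative type. For archimedean $v$, it equals $\log\cosh$ of the displacement of a point of $\HH^3$. In the Klein model,
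$$
\log\cosh d(x,y)=-\sum_{n\ge1}\frac{\langle x,y\rangle^n}n-\frac12\log(1-|x|^2)-\frac12\log(1-|y|^2),
$$
and each kernel $\langle x,y\rangle^n$ is positive semidefinite.
\end{proof}

Let $\cH$ be the sum of the spaces $\cH_v$, with the norm $\|x\|^2=\sum^*_v\|x_v\|^2$. Here $\cH_v=0$ if $\psi_v$ vanishes on $\Gamma$. In $\cH$ we have $\|\gamma\cdot0\|^2=\psi(\gamma)$.

\subsection{The height of a lattice}

Fix $o\in\HH^2$ with trivial stabilizer, and let $\cD$ be its Dirichlet polygon. For $z\in\HH^2$, choose $\gamma(z)\in\Gamma$ with $z\in\gamma(z)\cD$, and put $\rho(z)=d(z,\gamma(z)o)=d(z,\Gamma o)$. The function $\rho$ is $1$-Lipschitz and integrable over $X$.

\begin{lemma}
\label{growth}
There is a constant $C$, depending on $\Gamma$ and $o$, such that $\psi_v(\gamma)\le C(1+d(o,\gamma o))$ for all $v$ and all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Take an invariant family of horoballs at the cusps, avoiding $o$ and at mutual distances at least $1$. Cut the segment $[o,\gamma o]$ where it enters and leaves the horoballs, and cut the parts outside the horoballs into pieces of length at most $1$. This needs $O(1+d(o,\gamma o))$ cut points, each at bounded distance from $\Gamma o$.

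Accordingly, $\gamma$ is a product with one factor for each piece. A piece outside the horoballs gives a factor from a fixed finite set. A piece of length $l$ in a horoball gives a factor $\sigma\pi^n\tau$, where $\sigma,\pi,\tau$ lie in a fixed finite set, $\pi$ is parabolic, and $2\log(1+|n|)\le l+O(1)$. As $\pi$ is unipotent, $\psi_v(\pi^n)\le2\log(1+|n|)+O(1)$. Now apply~\eqref{subadd}.
\end{proof}

For a unit tangent vector $\xi$, let $\xi_t$ be the point at time $t$ on its geodesic. The functions $\log2+\psi_v(\gamma(\xi_0)^{-1}\gamma(\xi_t))$ form a subadditive cocycle over the geodesic flow of $X$, which is ergodic. By Lemma~\ref{growth}, they are $O(1+t+\rho(\xi_0))$. Kingman's theorem therefore gives a number $L_v\ge0$, the {\em Lyapunov exponent} at $v$, such that
\begin{equation}
\label{kingman}
\frac1t\,\psi_v\bigl(\gamma(\xi_0)^{-1}\gamma(\xi_t)\bigr)\longrightarrow L_v
\end{equation}
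almost everywhere and in mean with respect to the Liouville measure.

\begin{definition}
The {\em height} of $\Gamma$ is $\hat h(\Gamma)=\sum^*_vL_v$. We put $m(\Gamma)=[k:\Q]\,\hat h(\Gamma)$.
\end{definition}

\begin{remark}
\label{rays}
Since $\rho$ is integrable and Lipschitz, $\rho(\xi_t)=o(t)$ for almost every $\xi$. By Lemma~\ref{growth}, for almost every $\xi$ we have $\psi_v(\gamma_t)/t\to L_v$ for {\em any} choice of $\gamma_t\in\Gamma$ with $d(\xi_t,\gamma_to)=o(t)$. Both properties depend only on the endpoint of the ray. It follows that $\hat h(\Gamma)$ does not depend on $o$ or on the algebraic model, and agrees with the limit in the introduction.
\end{remark}

\begin{remark}
\label{principal}
Call a place {\em principal} if it is archimedean and restricts to the identity on $k$. There are $[K:k]$ such places. At each of them the adjoint representation has the same character as at the identity, so the two representations are conjugate in $PGL_2(\C)$. At the identity, $\psi_v(\gamma)=\log\cosh d(i,\gamma i)$. Hence $L_v=1$ at principal places, and $m(\Gamma)\ge1$.
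\end{remark}

\section{Points with small displacement}
\label{almost}

The aim of this section is to find points of $\cH$ that are moved less than the origin. The simplest instance of the phenomenon is the following.

\begin{example}
Let $\gamma\in\Gamma$, and let $x_n$ be the mean of the points $\gamma^j\cdot0$ with $0\le j<n$. Then
$$
\|\gamma x_n-x_n\|^2=\psi(\gamma^n)/n^2\longrightarrow0.
$$
So a single element has almost fixed points, however large its height is.
\end{example}

For the whole lattice, averaging reduces the displacement to the size of the Lyapunov exponent. In this section, $(\mathcal V,\varphi,L)$ denotes either $(\cH,\psi,\hat h(\Gamma))$ or one of the triples $(\cH_v,\psi_v,L_v)$.

\begin{definition}
Let $R>0$. Choose $z_0$ uniformly in $\cD$, and then successively choose $z_{j+1}$ uniformly in $B(z_j,R)$. The {\em energy} of a measurable equivariant map $F\colon\HH^2\to\mathcal V$, defined almost everywhere, is
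$$
\mathcal E_R(F)=\E\,\|F(z_1)-F(z_0)\|^2.
$$
\end{definition}

\begin{remark}
\label{reversible}
Modulo the diagonal action of $\Gamma$, the law of $(z_0,\dots,z_n)$ is the normalized product measure on the set of chains with steps of length at most $R$. Any one of the coordinates can be used to choose a fundamental domain for this action. So the expectation of a $\Gamma$-invariant function of the chain is unchanged by shifting or reversing the indices.
\end{remark}

The argument below is the martingale decomposition for reversible chains of Kipnis and Varadhan~\cite{KV}. For its use with equivariant maps to Hilbert spaces, compare~\cite{LP}.

\begin{prop}
\label{energy}
For every $R>0$ one has $\inf_F\mathcal E_R(F)\le LR$.
\end{prop}

\begin{proof}
Let $\pi$ be the linear part of the action on $\mathcal V$. Consider measurable $\mathcal V$-valued functions $\omega$ on the pairs of points at distance at most $R$ such that
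$$
\omega(w,z)=-\omega(z,w),\qquad\omega(\gamma z,\gamma w)=\pi(\gamma)\omega(z,w).
$$
Those with $\|\omega\|^2=\E\|\omega(z_0,z_1)\|^2<\infty$ form a Hilbert space. For a map $F$, write $dF(z,w)=F(w)-F(z)$.

The map $F_0(z)=\gamma(z)\cdot0$ is equivariant, and $\alpha=dF_0$ has finite norm by Lemma~\ref{growth}. Let $u$ range over the maps $\HH^2\to\mathcal V$ that are square integrable on $\cD$ and satisfy $u(\gamma z)=\pi(\gamma)u(z)$. Let $\beta$ be the component of $\alpha$ orthogonal to all $du$. The maps $F_0+u$ are equivariant, and
$$
\inf_u\mathcal E_R(F_0+u)=\|\beta\|^2=\langle\alpha,\beta\rangle.
$$
It remains to prove that $\|\beta\|^2\le LR$.

By Remark~\ref{reversible} and antisymmetry,
$$
0=\langle\beta,du\rangle=-2\,\E\langle\beta(z_0,z_1),u(z_0)\rangle.
$$
Take for $u(z)$ the mean of $\beta(z,\cdot)$ over $B(z,R)$. We find that this mean vanishes for almost every $z$.

Put $\alpha_j=\alpha(z_j,z_{j+1})$ and $\beta_j=\beta(z_j,z_{j+1})$. We have just shown that $\beta_j$ has conditional mean zero given $z_0,\dots,z_j$. Therefore
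$$
\E\langle\alpha_i,\beta_j\rangle=\E\langle\beta_i,\beta_j\rangle=0
$$
for $i<j$, and reversing the chain gives the same for $i>j$. With sums over $0\le j<n$, we obtain
$$
\E\Bigl\langle\sum\alpha_j,\sum\beta_j\Bigr\rangle=\E\Bigl\|\sum\beta_j\Bigr\|^2=n\|\beta\|^2.
$$
The sum of the $\alpha_j$ telescopes, so the Cauchy--Schwarz inequality yields
$$
n\|\beta\|^2\le\E\|F_0(z_n)-F_0(z_0)\|^2=\E\,\varphi\bigl(\gamma(z_0)^{-1}\gamma(z_n)\bigr).
$$
The distance $d(z_0,z_n)$ is at most $nR$ and is independent of $z_0$. Given $z_0$ and this distance, the direction from $z_0$ to $z_n$ is uniform. By the convergence in mean in~\eqref{kingman}, the right-hand side is thus at most $LnR+o(n)$. Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{cor}
\label{point}
Let $z$ be $\delta$-thick, and let $r,\eta>0$. There is a point $x\in\mathcal V$ such that
$$
\|\gamma x-x\|^2\le C(r,\delta)\,|X|\,L+\eta\qquad\text{for all }\gamma\in S_r(z),
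$$
where $C(r,\delta)$ depends only on $r$ and $\delta$.
\end{cor}

\begin{proof}
The disc $U=B(z,\delta/2)$ embeds in $X$. Let $R=r+\delta$, let $F$ have finite energy, and let $x$ be the mean of $F$ over $U$. If $\gamma\in S_r(z)$ and $y\in U$, then $\gamma U\subset B(y,R)$. By convexity,
$$
\|\gamma x-x\|^2\le\frac1{|U|^2}\int_U\int_{\gamma U}\|F(w)-F(y)\|^2\,dw\,dy\le\frac{|B(z,R)|\,|X|}{|U|^2}\,\mathcal E_R(F).
$$
Now use Proposition~\ref{energy}.
\end{proof}

\section{Lattices of bounded coarea}
\label{finite}

We now prove the Main Theorem. Everything rests on a lower bound for displacement, valid at every point of $\cH$.

\begin{prop}
\label{lower}
There is an absolute constant $C_1$ with the following property. Let a finite set $S\subset\Gamma$ generate a non-elementary subgroup. Then for every $x\in\cH$ and every $\gamma\in S$,
$$
1+h(\tr\gamma)\le C_1\max_{\sigma\in S}\|\sigma x-x\|^2.
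$$
\end{prop}

Lemmas~\ref{walk} and~\ref{pingpong} treat a single place. The first uses the standard diffusive bound for random walks in Hilbert space (see~\cite{NP}). The places are then combined by the product formula, as in Breuillard's work on the uniform Tits alternative~\cite{Br2}.

\begin{lemma}
\label{walk}
Let $u,u'\in\Gamma$ and $\beta>0$. Suppose that $\psi_v(W)\ge2\beta l-O(1)$ for all $l$ and all reduced words $W$ of length $l$ in $u^{\pm1},u'^{\pm1}$. Then
$$
\|ux-x\|^2+\|u'x-x\|^2\ge2\beta\qquad\text{for all }x\in\cH_v.
$$
\end{lemma}

\begin{proof}
Let $W_n$ be a product of $n$ independent letters, uniformly chosen among $u^{\pm1},u'^{\pm1}$, and put $f(n)=\E\|W_nx-x\|^2$. If $W_n'$ is an independent copy of $W_n$, then $W_n^{-1}W_n'$ has the law of $W_{2n}$. Hence
$$
f(2n)=\E\|W_n'x-W_nx\|^2=2f(n)-2\|\E(W_nx-x)\|^2\le2f(n),
$$
and $f(n)\le nf(1)$ when $n$ is a power of $2$. The reduced length of $W_n$ has mean at least $n/2$. For these $n$ we get
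$$
\beta n-O(1)\le\E\|W_n\cdot0\|^2\le\bigl(\sqrt{nf(1)}+2\|x\|\bigr)^2.
$$
Thus $f(1)\ge\beta$, which is the assertion.
\end{proof}

\begin{lemma}
\label{pingpong}
Let $w\in\Gamma$ be hyperbolic with eigenvalue $\mu$, and let $w'=gwg^{-1}$, $g\in\Gamma$, have a different axis. Put
$$
\nu=\frac{\tr(wgwg^{-1})-2}{\tr(wgwg^{-1})+2-\tr^2w}.
$$
Then $\nu\in K^\times$. For every place $v$, every $n\ge1$ and every $x\in\cH_v$,
$$
\|w^nx-x\|^2+\|w'^nx-x\|^2\ge2n\bigl|\log|\mu|_v\bigr|-\bigl|\log|\nu|_v\bigr|-2\log\kappa_v,
$$
where $\kappa_v=9$ if $v$ is archimedean and $\kappa_v=1$ otherwise.
\end{lemma}

Here $v$ is extended to $K(\mu)$ in either way. The choice can only interchange $\mu$ and $\mu^{-1}$.

\begin{proof}
We work over $\C$ or $\C_p$ and drop the index $v$ from absolute values. A change of basis alters $\psi_v$ by a bounded amount, so we may assume that $w=\operatorname{diag}(\mu,\mu^{-1})$ with $|\mu|\ge1$. The elements $w$ and $w'$ have no common fixed point, so all entries of $g$ are non-zero. By rescaling the basis and multiplying $g$ on the right by a diagonal matrix, we can arrange that
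$$
g^{\pm1}=\begin{pmatrix}a&\pm b\\ \pm b&a\end{pmatrix},\qquad a^2-b^2=1.
$$
Then $\tr(wgwg^{-1})=2+a^2(\tr^2w-4)$, and so $\nu=a^2/b^2$.

Put $u=w^n$, $u'=w'^n$, $\Lambda=|\mu|^n$ and $M=\max(|a/b|,|b/a|)$. The required lower bound is $2\log(\Lambda/(\kappa_vM))$, so we may assume that $\Lambda>\kappa_vM$. Use the maximum norm on vectors. Call a vector {\em balanced} if the absolute values of its coordinates differ by a factor of at most $3M$ in the archimedean case, and at most $M$ in the other case. We claim that if $\xi$ is balanced and $e\ne0$ is an integer, then $g^{\pm1}u^e\xi$ is balanced and
\begin{equation}
\label{expand}
\|g^{\pm1}u^e\xi\|\ge\Bigl(\frac\Lambda{\kappa_vM}\Bigr)^{|e|}\|\xi\|.
\end{equation}

Let $\zeta=u^e\xi$, and suppose first that $v$ is archimedean. One coordinate of $\zeta$ has absolute value at least $\Lambda^{|e|}\|\xi\|/(3M)$. It exceeds the other by a factor of at least $\Lambda^2/(3M)>2M$. So the coordinates of $g^{\pm1}\zeta$ have absolute values $|a|\,\|\zeta\|$ and $|b|\,\|\zeta\|$, in some order, up to factors in $[\frac12,\frac32]$. This vector is balanced. Since $\max(|a|,|b|)\ge1/\sqrt2$, its norm is at least $\|\zeta\|/3$, and~\eqref{expand} follows.

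If $v$ is non-archimedean, then $\|\zeta\|\ge\Lambda^{|e|}\|\xi\|/M$, and the coordinates of $\zeta$ differ by a factor of at least $\Lambda^2/M>M$. The coordinates of $g^{\pm1}\zeta$ then have absolute values exactly $|a|\,\|\zeta\|$ and $|b|\,\|\zeta\|$. As $\max(|a|,|b|)\ge1$, the claim follows again.

Up to factors $g^{\pm1}$ at its two ends, a reduced word of length $l$ in $u^{\pm1},u'^{\pm1}$ is a product of blocks $g^{\pm1}u^{e_j}$ with $e_j\ne0$ and $\sum|e_j|=l$. Apply this product to the balanced vector $(1,1)$. By~\eqref{expand}, the hypothesis of Lemma~\ref{walk} holds with $\beta=\log(\Lambda/(\kappa_vM))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
All constants in this proof are absolute. First let $\sigma,\tau\in\Gamma$ generate a non-elementary group, and suppose that both move $x$ by at most $\sqrt D$. We show that
\begin{equation}
\label{pair}
1+h(\tr\sigma)=O(D).
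\end{equation}

Let $H$ be the largest height of an eigenvalue of a word of length at most $N$ in $\sigma^{\pm1},\tau^{\pm1}$, attained by the eigenvalue $\mu$ of a word $w$. By Theorem~\ref{breuillard}, $H\ge h_0$. So $\mu$ is not a root of unity, and $w$ is hyperbolic. One of $\sigma,\tau$ does not preserve the axis of $w$. Call it $g$, and define $w'$ and $\nu$ as in Lemma~\ref{pingpong}.

The traces of $\sigma$, $\tau$ and $\sigma\tau$ have heights at most $2H+\log2=O(H)$. The numerator and the denominator of $\nu$ are integer polynomials in these three traces, taken from a finite list that depends only on $N$. Therefore $h(\nu)=O(H)$. Sum the inequality of Lemma~\ref{pingpong} over all places and use~\eqref{weil}:
$$
\|w^nx-x\|^2+\|w'^nx-x\|^2\ge4nH-2h(\nu)-2\log9.
$$
For a suitable absolute $n$, the right-hand side is at least $H$. The left-hand side is at most $2(nN+2)^2D$ by the triangle inequality. So $H=O(D)$, which gives~\eqref{pair}.

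Now let $D=\max_{\sigma\in S}\|\sigma x-x\|^2$. If $\gamma\in S$ is hyperbolic, then some $\tau\in S$ does not preserve its axis, and~\eqref{pair} applies to $\gamma$ and $\tau$. If $\gamma$ is not hyperbolic, then $h(\tr\gamma)\le\log2$, and we only need a positive lower bound for $D$.

We already have this bound if $S$ contains a hyperbolic element. Otherwise $S$ contains two elliptic or parabolic elements with different fixed points. Their commutator has trace greater than $2$, and it moves $x$ by at most $4\sqrt D$. Apply~\eqref{pair} to this commutator and an element of $S$ not preserving its axis.
\end{proof}

To use Proposition~\ref{lower}, we need to recognize non-elementary subgroups. We do this by counting orbit points.

\begin{lemma}
\label{count}
There is an absolute constant $C_2\ge1$ with the following property. Let $E\subset\Gamma$ be a non-trivial elementary subgroup with standard generator $g$. If $z$ is thick and $d(w,gw)\ge\varepsilon$, then the orbit $Ew$ has at most $C_2e^{R/2}$ points in $B(z,R)$.
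\end{lemma}

\begin{proof}
The displacement function of $g$ is $E$-invariant, and $\langle g\rangle$ has index at most two in $E$. So it suffices to consider an orbit of $\langle g\rangle$. Its points lie in order on a Euclidean circle or line, which meets $B(z,R)$ in a connected set. Suppose that $q\ge1$ of them lie in the disc, and put $j=\lfloor(q-1)/2\rfloor$. Replacing $w$ by another point of the orbit, we may assume that $w$ and $g^{\pm j}w$ are in $B(z,R)$.

By Ptolemy's inequality in the Euclidean plane,
$$
s(z,g^jz)\,s(w,g^jw)\le s(z,w)\,s(g^jz,g^jw)+s(z,g^jw)\,s(g^jz,w)\le2\sinh^2(R/2).
$$
If $g$ has finite order, then $j$ is at most half of this order. So in all cases~\eqref{displ} gives $s(y,g^jy)\ge(2j/\pi)\,s(y,gy)$ for every point $y$. The left-hand side above is therefore at least $(2j/\pi)^2\sinh^2(\varepsilon/2)$, and $j=O(e^{R/2})$.
\end{proof}

For the rest of this section we put
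$$
R=\max\bigl(2,\,2\log(2C_2|X|)\bigr).
$$
Then $R=O(\log(2+|X|))$, and
\begin{equation}
\label{radius}
\tfrac12|B(z,R)|=\pi(\cosh R-1)\ge e^R>C_2e^{R/2}|X|.
\end{equation}

\begin{theorem}
\label{gap}
There is an absolute constant $c>0$ such that $\hat h(\Gamma)\ge c/\log(2+|X|)$ for every algebraic lattice $\Gamma$. Equivalently,
$$
[k:\Q]\le c^{-1}m(\Gamma)\log(2+|X|).
$$
\end{theorem}

\begin{proof}
Write $\hat h=\hat h(\Gamma)$; it is positive by Remark~\ref{principal}. By Proposition~\ref{energy}, there is an equivariant map $F\colon\HH^2\to\cH$ with $\mathcal E_R(F)\le2\hat hR$. Both $z_0$ and $z_1$ are uniformly distributed in $X$. By Lemma~\ref{thick}(a) and Markov's inequality, with probability at least $4/5$ both points are thick and $\|F(z_1)-F(z_0)\|^2\le20\hat hR$. Hence there is a thick point $z$ for which the set
$$
G=\{w\in B(z,R): w\text{ is thick and }\|F(w)-F(z)\|^2\le20\hat hR\}
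$$
occupies at least half of $B(z,R)$.

The mean number of points of a $\Gamma$-orbit in $G$ is $|G|/|X|$. So by~\eqref{radius} there is $w\in G$ such that the set $S=\{\gamma\in\Gamma:\gamma w\in G\}$ has more than $C_2e^{R/2}$ elements. By Lemma~\ref{count}, $S$ generates a non-elementary group. For $x=F(w)$ and $\gamma\in S$, we have
$$
\|\gamma x-x\|^2=\|F(\gamma w)-F(w)\|^2\le80\hat hR.
$$
Proposition~\ref{lower} now gives $1\le80C_1\hat hR$.
\end{proof}

The point $z$ in this proof was a typical one. To control short geodesics, we also need to work at a prescribed thick point.

\begin{lemma}
\label{nonelem}
If $z$ is thick, then $S_{2R}(z)$ generates a non-elementary subgroup.
\end{lemma}

\begin{proof}
Let $E$ be this subgroup. Points of $B(z,R)$ that are equivalent under $\Gamma$ are equivalent under $E$. In particular, $E$ is non-trivial by~\eqref{radius}. Suppose that $E$ is elementary with standard generator $g$. The set $\{w:d(w,gw)<\varepsilon\}$ is convex and does not contain $z$, so its complement contains half of $B(z,R)$. By Lemma~\ref{count}, this half meets every $\Gamma$-orbit in at most $C_2e^{R/2}$ points. This contradicts~\eqref{radius}.
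\end{proof}

\begin{theorem}
\label{northcott}
For all $A$ and $B$, there are only finitely many conjugacy classes of algebraic lattices with $|X|\le A$ and $m(\Gamma)\le B$.
\end{theorem}

\begin{proof}
In this proof, bounds and finite sets depend only on $A$, $B$ and the parameters indicated. By Theorem~\ref{gap}, the degree of $k$ is bounded. If $\Gamma$ has an element of order $n$, then $\cos(2\pi/n)\in k$. So the orders of the cone points are bounded, and only finitely many signatures occur.

Let $z$ be $\delta$-thick, and let $S_r(z)$ generate a non-elementary group. Since $\hat h(\Gamma)\le B$, Corollary~\ref{point} and Proposition~\ref{lower} bound the heights of the traces of all elements of $S_r(z)$. These traces have degree at most $2[k:\Q]$. By Northcott's theorem,
\begin{equation}
\label{traces}
\{\tr\gamma:\gamma\in S_r(z)\}\text{ lies in a finite set depending only on }A,B,r,\delta.
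\end{equation}

Apply this with $\delta=\varepsilon$ and $r=2R+2\varepsilon$. By Lemmas~\ref{thick}(b) and~\ref{nonelem}, the primitive hyperbolic elements of translation length less than $\varepsilon$ have traces in a finite set. So the lengths of closed geodesics of $X$ are bounded away from zero.

By the compactness theorem of Mumford~\cite{Mu}, extended by Bers~\cite{Bers} to groups with elliptic and parabolic elements, the lattices of a given signature with such a lower bound form a compact subset of the moduli space. Hence there are $r$ and $\delta$, depending only on $A$ and $B$, such that $\Gamma$ is generated by $S_r(z)$ for some $\delta$-thick point $z$. The number of these generators is bounded, by comparison of areas.

Apply~\eqref{traces} with $3r$ in place of $r$. There are finitely many possibilities for the traces of all products of at most three generators, lifted to $SL_2(\R)$. These traces determine an irreducible tuple of matrices up to conjugacy~\cite[Chapter~3]{MR}, and the theorem follows.
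\end{proof}

It remains to identify the lattices with the least value of $m$.

\begin{prop}
\label{arith}
An algebraic lattice $\Gamma$ is arithmetic if and only if $m(\Gamma)=1$.
\end{prop}

\begin{proof}
By Takeuchi's criterion~\cite{T1}, $\Gamma$ is arithmetic if and only if its traces are bounded at every non-principal place. In view of Remark~\ref{principal}, it suffices to show that $L_v=0$ if and only if the traces are bounded at $v$.

The matrices of $\Gamma$ span the full matrix algebra. So if the traces are bounded at $v$, then $\psi_v$ is bounded on $\Gamma$, and $L_v=0$. If they are unbounded, then some hyperbolic $w$ has an eigenvalue with $|\mu|_v\ne1$. By Lemma~\ref{pingpong} with large $n$, there are two elements of $\Gamma$ whose squared displacements add up to at least $1$ at every point of $\cH_v$. By Corollary~\ref{point}, this is impossible when $L_v=0$.
\end{proof}

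\begin{remark}
\label{stretch}
Suppose that the conjugate of $\Gamma$ at an archimedean place $v$ admits an equivariant $\Lambda$-Lipschitz map from $\HH^2$ to hyperbolic space. Then $L_v\le\Lambda$ by~\eqref{kingman}. A semi-arithmetic group with $r$ unbounded conjugates and stretch $\Lambda$ therefore has $m(\Gamma)\le r\Lambda$, so Theorem~\ref{northcott} contains the finiteness theorem of~\cite{BCDT}. The proof in~\cite{BCDT} also relies on Theorem~\ref{breuillard}, through the arithmetic Margulis lemma, but it needs a bound on the conjugates of every short element.
\end{remark}

Two examples show that Theorems~\ref{gap} and~\ref{northcott} cannot be strengthened in the obvious ways.

\begin{example}
\label{towers}
There are totally real fields $k$ of arbitrarily large degree $d$ and bounded root discriminant~\cite{Ma}. Take a quaternion algebra over $k$ which is split at exactly one real place and has no finite ramification, except possibly at one prime above $2$. By the volume formula~\cite{Bo}, the norm one group of a maximal order has coarea $e^{O(d)}$. Its height is $1/d=O(1/\log(2+|X|))$. So the order of magnitude in Theorem~\ref{gap} is attained.
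\end{example}

\begin{example}
\label{hecke}
The triangle groups of signature $(2,n,\infty)$ have coarea less than $\pi$ and integral traces. They admit modular embeddings~\cite{CW}, so by the Schwarz lemma and Remark~\ref{stretch} all their exponents are at most $1$. Thus infinitely many lattices of bounded coarea have $\hat h(\Gamma)\le1$.
\end{example}

\section{Pseudomodular groups}
\label{pseudo}

In this section $\Gamma\subset PGL_2^+(\Q)$ is a lattice with a cusp at $\infty$, and constants may depend on $\Gamma$. We represent each element by an integer matrix with coprime entries, and $\det\gamma$ is the determinant of this matrix. We have $k=\Q$, and the non-archimedean part of $\psi(\gamma)$ equals $\log\det\gamma$. By Remarks~\ref{rays} and~\ref{principal}, for almost every $x\in\R$,
\begin{equation}
\label{det}
\frac{\log\det\gamma_t}t\longrightarrow m(\Gamma)-1\quad\text{whenever}\quad d(x+ie^{-t},\gamma_to)=o(t).
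\end{equation}
For almost every $x$, the choice $\gamma_t=\gamma(x+ie^{-t})$ satisfies the condition on the right.

\begin{definition}[\cite{LR}]
An open interval $I$ is a {\em killer interval} if some $\gamma\in\Gamma$ strictly decreases the denominator of every rational number in $I$. Here $\infty$ has denominator $0$. A {\em killer cover} is a cover of $\R$ by finitely many killer intervals and their images under the powers of an integer translation $T\in\Gamma$.
\end{definition}

If $\Gamma$ has a killer cover, then every rational number is equivalent to $\infty$, by induction on the denominator. The pseudomodular groups of~\cite{LR,LTV} were found in this way.

\begin{lemma}
\label{killer}
If $\Gamma$ has a killer cover, then $m(\Gamma)\le2$.
\end{lemma}

\begin{proof}
Let $\gamma$ decrease denominators on $I$, and let $(c,d)$ be its bottom row. For a primitive vector $(p,q)$, the greatest common divisor of the coordinates of its image divides $\det\gamma$. The matrix is non-zero modulo every prime, so this divisor equals $1$ for all primitive vectors in a suitable residue class modulo $\det\gamma$. The corresponding fractions are dense, and they satisfy $|cp+dq|<q$ when they lie in $I$. It follows that $c\ne0$ and that $|cx+d|<1$ on $I$.

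By compactness, there are $\theta<1$ and a finite set $\Sigma\subset\Gamma$ with the following property: for every real $x$, some element $\sigma T^j$ with $\sigma\in\Sigma$ has a bottom row satisfying $|cx+d|\le\theta$.

Let $x$ be irrational. Apply such an element to $x$, then such an element to the image, and so on. Let $A_n$ be the product of the first $n$ integer matrices, and let $\Delta_n$ be its determinant. Denote the bottom row of $A_n/\sqrt{\Delta_n}$ by $(c_n,d_n)$, and put $e_n=c_nx+d_n$. Then $c_0=0$, $e_0=1$, and
$$
0<|e_{n+1}|\le\theta|e_n|,\qquad e_n^2\Delta_n\le1.
$$
The number $c_{n+1}d_n-c_nd_{n+1}$ is the lower left entry of a normalized element of $\Sigma$, so it is bounded. Therefore
$$
\Bigl|\frac{c_n}{e_n}\Bigr|=\Bigl|\sum_{j<n}\frac{c_{j+1}d_j-c_jd_{j+1}}{e_je_{j+1}}\Bigr|=O(e_n^{-2}),
$$
that is, $c_ne_n$ is bounded.

Define $t_n$ by $e^{-t_n}=e_n^2$, so that $t_n\to\infty$. The point $A_n(x+ie^{-t_n})$ has imaginary part $1/(1+c_n^2e_n^2)$. So $x+ie^{-t_n}$ is at bounded distance from $A_n^{-1}T^jo$ for a suitable $j$. Finally,
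$$
\log\det(A_n^{-1}T^j)\le\log\Delta_n\le t_n.
$$
For a typical $x$, comparison with~\eqref{det} gives $m(\Gamma)-1\le1$.
\end{proof}

Combining this with Theorem~\ref{northcott}, we obtain the first application.

\begin{cor}
\label{killer-finite}
For every $A$, only finitely many conjugacy classes of lattices of coarea at most $A$ contain a group with a killer cover.
\end{cor}

A killer cover reduces every fraction at every step. We now weaken both requirements.

\begin{definition}
\label{remainder}
The {\em remainders} of $\xi\in\Q$ are the points $\gamma(\xi+iy)^{-1}\xi\in\Q\cup\{\infty\}$ with $0<y\le1$. The {\em size} of a reduced fraction $p/q$ is $\max(|p|,|q|)$.
\end{definition}

So the remainders record $\xi$ as seen from the successive tiles crossed by the vertical geodesic. For the modular group, this is a form of the Euclidean algorithm. Let $\mathcal F_Q$ be the set of fractions in $[0,1]$ with denominator at most $Q$. It has $(3/\pi^2+o(1))Q^2$ elements, and densities are measured with respect to these sets. The next theorem is in the spirit of the density theorem of Terras~\cite{Te} for the $3x+1$ map.

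\begin{theorem}
\label{excursion}
For every $\eta>0$, all but $o(Q^2)$ of the fractions in $\mathcal F_Q$ have a remainder of size at least $Q^{m(\Gamma)-1-\eta}$.
\end{theorem}

\begin{proof}
Write $m=m(\Gamma)$. Fix a small $\delta>0$, and put $y=e^{-t}=Q^{\delta-2}$. Divide $[0,1]$ into $\lceil1/y\rceil$ equal intervals. Distinct elements of $\mathcal F_Q$ differ by at least $Q^{-2}$, so each interval contains at most $Q^\delta+1$ of them.

The convergence in~\eqref{det} holds in measure. So there is a function $\omega(t)=o(t)$ such that all but $o(1/y)$ of the intervals contain a point $x$ with
$$
\rho(x+iy)\le\omega(t),\qquad|\log\det\gamma(x+iy)-(m-1)t|\le\omega(t).
$$
We discard the fractions in the other intervals, and the fractions with denominator less than $Q^{1-\delta}$. This removes $o(Q^2)$ fractions.

Let $I$ be a remaining interval, with its point $x$. For $\xi\in I$ we have $\gamma(\xi+iy)=\gamma(x+iy)\sigma$ with $d(o,\sigma o)\le2\omega(t)+2$. Hence $\gamma(\xi+iy)$ takes only $Q^{o(1)}$ values as $\xi$ ranges over $I$. Fix one of them. Let $A$ be the primitive integer matrix of its inverse, and let $\Delta=\det A$. By Lemma~\ref{growth}, $\Delta=e^{(m-1)t+o(t)}$.

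Let $\xi=p/q$ be a remaining fraction in $I$ with this value of $\gamma(\xi+iy)$, and let $\mathbf p$ be the column $(p,q)$. The expression $|p-qz|^2/\Imm z$ is invariant under the simultaneous action of $SL_2(\R)$ on $\mathbf p$ and $z$. At $z=\xi+iy$ it equals $q^2y\ge Q^{-\delta}$. The point $Az$ is at distance $o(t)$ from $i$. Therefore
\begin{equation}
\label{size}
\|A\mathbf p\|^2\ge\Delta\,Q^{-\delta-o(1)}=Q^{(m-1)(2-\delta)-\delta-o(1)}.
\end{equation}

It remains to bound the greatest common divisor of the coordinates of $A\mathbf p$, which divides $\Delta$. Let $n>Q^\delta$ be a divisor of $\Delta$. Since $A$ is primitive, the vectors whose image under $A$ is divisible by $n$ form a sublattice of index $n$. Two distinct fractions $p/q$, $p'/q'$ of $\mathcal F_Q\cap I$ satisfy
$$
0<|pq'-p'q|\le Q^2y<n,
$$
so at most one of the two vectors lies in this sublattice. The number $\Delta$ has $Q^{o(1)}$ divisors. Summing over divisors, matrices and intervals, we see that the greatest common divisor exceeds $Q^\delta$ for only $Q^{2-\delta+o(1)}$ fractions.

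By~\eqref{size}, for every other remaining fraction the remainder $A\xi$ has size at least $Q^{m-1-O(\delta)}$. Take $\delta$ small enough.
\end{proof}

\begin{cor}
\label{density-finite}
Fix $A$ and $B$. Consider the lattices in $PGL_2^+(\Q)$ with a cusp at $\infty$ and coarea at most $A$ for which the set
$$
\{p/q\in[0,1]:\text{ all remainders of }p/q\text{ have size at most }q^B\}
$$
has positive upper density. These lattices lie in finitely many conjugacy classes.
\end{cor}

\begin{proof}
Theorem~\ref{excursion} gives $m(\Gamma)\le B+1$, and Theorem~\ref{northcott} applies.
\end{proof}

\begin{remark}
\label{open}
Theorem~\ref{excursion} follows the geodesic towards $p/q$ for a time slightly less than $2\log q$. It does not exclude that the remainders decrease later and that the geodesic ends in a cusp. This is the same gap as in the problem of divergent orbits of the $5x+1$ map. If every pseudomodular group has $m(\Gamma)\le2$, then Theorem~\ref{northcott} shows that there are finitely many pseudomodular groups of bounded coarea. We have not proved this inequality without a killer cover.
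\end{remark}

\begin{thebibliography}{BCDT}

\bibitem[Be]{Be} A.~F.~Beardon, {\em The geometry of discrete groups}, Springer, 1983.

\bibitem[BHV]{BHV} B.~Bekka, P.~de la Harpe, A.~Valette, {\em Kazhdan's property (T)}, Cambridge Univ. Press, 2008.

\bibitem[BCDT]{BCDT} M.~Belolipetsky, G.~Cosac, C.~D\'oria, G.~Teixeira Paula, {\em Geometry and arithmetic of semi-arithmetic Fuchsian groups}, J. Lond. Math. Soc. 111 (2025).

\bibitem[Ber]{Bers} L.~Bers, {\em A remark on Mumford's compactness theorem}, Israel J. Math. 12 (1972), 400--407.

\bibitem[BG]{BG} E.~Bombieri, W.~Gubler, {\em Heights in Diophantine geometry}, Cambridge Univ. Press, 2006.

\bibitem[Bo]{Bo} A.~Borel, {\em Commensurability classes and volumes of hyperbolic 3-manifolds}, Ann. Scuola Norm. Sup. Pisa 8 (1981), 1--33.

\bibitem[Br1]{Br1} E.~Breuillard, {\em A height gap theorem for finite subsets of $GL_d(\overline\Q)$ and nonamenable subgroups}, Ann. of Math. 174 (2011), 1057--1110.

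\bibitem[Br2]{Br2} E.~Breuillard, {\em Heights on $SL_2$ and free subgroups}, in: Geometry, rigidity, and group actions, Univ. Chicago Press, 2011.

\bibitem[CW]{CW} P.~Cohen, J.~Wolfart, {\em Modular embeddings for some non-arithmetic Fuchsian groups}, Acta Arith. 56 (1990), 93--110.

\bibitem[CD]{CD} G.~Cosac, C.~D\'oria, {\em Closed geodesics on semi-arithmetic Riemann surfaces}, Math. Res. Lett. 29 (2022).

\bibitem[DD]{DD} B.~Deroin, R.~Dujardin, {\em Lyapunov exponents for surface group representations}, Comm. Math. Phys. 340 (2015), 433--469.

\bibitem[DF]{DF} R.~Dujardin, C.~Favre, {\em Degenerations of $SL(2,\C)$ representations and Lyapunov exponents}, Ann. H. Lebesgue 2 (2019), 515--565.

\bibitem[FH]{FH} J.~Faraut, K.~Harzallah, {\em Distances hilbertiennes invariantes sur un espace homog\`ene}, Ann. Inst. Fourier 24 (1974), 171--217.

\bibitem[Fi]{Fi} D.~Fithian, {\em Congruence obstructions to pseudomodularity of Fricke groups}, C. R. Math. Acad. Sci. Paris 346 (2008), 603--606.

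\bibitem[I]{I} P.~Ingram, {\em The critical height is a moduli height}, Duke Math. J. 167 (2018), 1311--1346.

\bibitem[KV]{KV} C.~Kipnis, S.~R.~S.~Varadhan, {\em Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions}, Comm. Math. Phys. 104 (1986), 1--19.

\bibitem[LP]{LP} J.~R.~Lee, Y.~Peres, {\em Harmonic maps on amenable graphs and a diffusive lower bound for random walks}, Ann. Probab. 41 (2013), 3392--3419.

\bibitem[LR]{LR} D.~D.~Long, A.~W.~Reid, {\em Pseudomodular surfaces}, J. Reine Angew. Math. 552 (2002), 77--100.

\bibitem[LTV]{LTV} B.~Lou, S.~P.~Tan, A.~D.~Vo, {\em Hyperbolic jigsaws and families of pseudomodular groups, I}, Geom. Topol. 22 (2018), 2339--2366.

\bibitem[MR]{MR} C.~Maclachlan, A.~W.~Reid, {\em The arithmetic of hyperbolic 3-manifolds}, Springer, 2003.

\bibitem[Ma]{Ma} J.~Martinet, {\em Tours de corps de classes et estimations de discriminants}, Invent. Math. 44 (1978), 65--73.

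\bibitem[Mu]{Mu} D.~Mumford, {\em A remark on Mahler's compactness theorem}, Proc. Amer. Math. Soc. 28 (1971), 289--294.

\bibitem[NP]{NP} A.~Naor, Y.~Peres, {\em Embeddings of discrete groups and the speed of random walks}, Int. Math. Res. Not. (2008).

\bibitem[SW]{SW} P.~Schmutz Schaller, J.~Wolfart, {\em Semi-arithmetic Fuchsian groups and modular embeddings}, J. London Math. Soc. 61 (2000), 13--24.

\bibitem[T1]{T1} K.~Takeuchi, {\em A characterization of arithmetic Fuchsian groups}, J. Math. Soc. Japan 27 (1975), 600--612.

\bibitem[T2]{T2} K.~Takeuchi, {\em Arithmetic Fuchsian groups with signature $(1;e)$}, J. Math. Soc. Japan 35 (1983), 381--407.

\bibitem[Te]{Te} R.~Terras, {\em A stopping time problem on the positive integers}, Acta Arith. 30 (1976), 241--252.

\end{thebibliography}

\end{document}
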